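# Equality of quenched and averaged large deviations for random walks in random environment in dimensions two and three

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a nearest-neighbour random walk in a static, uniformly elliptic, i.i.d. environment on $\mathbb Z^2$ or $\mathbb Z^3$. We determine exactly where its quenched and averaged logarithmic moment generating functions agree, with no assumption of ballisticity, symmetry or weak disorder. It follows that the two rate functions differ in every neighbourhood of their zero set. Under Sznitman's condition (T), they differ almost everywhere near the velocity. Yilmaz and Zeitouni had shown that they differ somewhere near the velocity for a special perturbative class, and left the general case open. We also prove, in every dimension $d\ge2$, that the averaged rate function is analytic away from its radial affine pieces.

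## 1. Introduction

### 1.1 Setting

Let $d\ge2$ and $\mathcal E=\{\pm e_1,\dots,\pm e_d\}$. Under $\mathbb P$, the probability vectors $\omega(x,\cdot)$ on $\mathcal E$, $x\in\mathbb Z^d$, are i.i.d. and satisfy $\omega(x,e)\ge\kappa>0$. Let $\mathcal S$ be the support of $\omega(0,\cdot)$. We assume that $\mathcal S$ is not a single point, and we take $\omega\in\mathcal S^{\mathbb Z^d}$.

The walk $(X_n)$ starts at $0$ and jumps from $x$ to $x+e$ with probability $\omega(x,e)$. Its quenched law is $P^\omega$ and its averaged law is $P=\mathbb EP^\omega$. It is *nestling* if $0$ lies in the convex hull of the drifts $\sum_e p(e)e$, $p\in\mathcal S$. Put
$$M_p(\theta)=\sum_e p(e)e^{\theta\cdot e},\qquad \Phi(\theta)=\log\max_{p\in\mathcal S}M_p(\theta),\qquad \lambda_0=\min_\theta\Phi(\theta).$$

We use the following results of Varadhan [V], restated in [BMRS, DRSZ]. The quenched and averaged laws of $X_n/n$ satisfy large deviation principles with deterministic convex rate functions $I_q\ge I_a$. These are finite and continuous on $\{|\xi|_1\le1\}$ and infinite outside it. They have the same zero set, and $I_q(0)=I_a(0)=-\lambda_0$.

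The Legendre transforms of $I_q$ and $I_a$ are
$$\Lambda_q(\theta)=\lim_n\tfrac1n\log E^\omega e^{\theta\cdot X_n},\qquad \Lambda_a(\theta)=\lim_n\tfrac1n\log Ee^{\theta\cdot X_n}.$$
They satisfy $\lambda_0\le\Lambda_q\le\Lambda_a\le\Phi$.

### 1.2 Previous results

The problem is to determine where the quenched and averaged functions agree; see [Y0, §1.3], [YZ, §4] and [BMRS].

* In $d=1$, $I_q(\xi)=I_a(\xi)<\infty$ exactly when $\xi=0$ or $I_a(\xi)=0$ (Comets, Gantert and Zeitouni [CGZ]).
* In $d\ge4$, the rate functions agree near the velocity under condition (T) (Yilmaz [Y2]). They also agree on any compact subset of $\{0<|\xi|_1<1\}$ if the disorder is weak enough (Bazaes, Mukherjee, Ramírez and Saglietti [BMRS]).
* In every dimension, Jensen's inequality gives $I_a<I_q$ near each $e\in\mathcal E$ for which $\omega(0,e)$ is random [Y2].
* In $d=2,3$, the best result I know is that of Yilmaz and Zeitouni [YZ]. They prove that $I_q$ and $I_a$ are not identically equal on any neighbourhood of the velocity, for a special class of non-nestling environments. These are small perturbations of a homogeneous walk, are invariant under rotations fixing $e_d$, and have deterministic $\omega(0,\pm e_d)$. Their argument needs a correlation condition that they verify only in this class.

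Analyticity of $I_a$ was known near the velocity for non-nestling walks [PZ], and on an open set with the velocity in its closure under (T) [Y1].

### 1.3 New results

Define
$$D=\{\theta:\ p\mapsto M_p(\theta)\text{ is constant on }\mathcal S\},\qquad U=\{\theta:\Lambda_a(\theta)>\lambda_0\},$$
$$\mathcal A=\{\xi:\ 0<|\xi|_1<1,\ I_a\text{ is not affine on the segment }[0,\xi]\}.$$
The set $D$ is closed and contains $0$. It is Lebesgue-null, because it lies in the zero set of a nonzero analytic function $M_p-M_{p'}$.

**Theorem 1.** *Let $d\in\{2,3\}$. For every $\theta\in\mathbb R^d$,*
$$\Lambda_q(\theta)=\Lambda_a(\theta)\quad\Longleftrightarrow\quad\theta\in D\ \text{ or }\ \Lambda_a(\theta)=\lambda_0 .$$

**Theorem 2.** *For every $d\ge2$, $\nabla\Lambda_a$ is an analytic diffeomorphism from $U$ onto $\mathcal A$, and $I_a$ is analytic with positive definite Hessian on $\mathcal A$. If $d\in\{2,3\}$ and $\xi\in\mathcal A$, then*
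$$I_q(\xi)=I_a(\xi)\quad\Longleftrightarrow\quad\nabla I_a(\xi)\in D.$$

**Corollary 3.** *Let $d\in\{2,3\}$.*

1. *$I_a<I_q$ on an open subset of $\mathcal A$ of full measure.*
2. *Every open set containing $\{I_a=0\}$ contains a nonempty open set on which $I_a<I_q$.*
3. *If $\mathcal S$ affinely spans the simplex, for instance if $\omega(0,\cdot)$ has a density, then the only points of $\mathcal A$ where $I_q=I_a$ are zeros of $I_a$.*

**Theorem 4.** *Let $d\in\{2,3\}$ and assume condition (T), with velocity $\xi_o$. There is an open neighbourhood $O$ of $\xi_o$ such that, for $\xi\in O$,*
$$I_q(\xi)=I_a(\xi)\quad\Longleftrightarrow\quad I_a(\xi)=0\ \text{ or }\ \xi\in\nabla\Lambda_a(D\cap U).$$
*Moreover, $I_a<I_q$ almost everywhere on $O$. If the drift $\sum_e\omega(0,e)e$ is not confined to an affine hyperplane, then $O$ can be chosen so that equality holds in $O$ only at the zeros of $I_a$.*

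**Example.** The one-dimensional characterization fails in $d=2,3$, even when the drift has a density. Let $A$ be uniform on $[1/40,1/20]$, and put $\omega(0,e_1)=\frac14+A$ and $\omega(0,-e_1)=2A$. Split the remaining mass among the other steps in proportion to independent uniform variables on $[1,2]$. For $\theta=(\log2)e_1$ we have $M_p(\theta)\equiv5/4$, so $\theta\in D\cap U$. By Theorem 2, $I_q(\xi)=I_a(\xi)>0$ at $\xi=\nabla\Lambda_a(\theta)\ne0$.

Theorem 1 is a complete classification. For the rate functions, I do not treat the boundary $|\xi|_1=1$, or the radial affine pieces of $I_a$ beyond those in Theorem 4.

### 1.4 Method

Our argument resembles in outline Parekh's approach [P] to KPZ limits for environments that are independent in time. He tilts the averaged law exponentially and observes that the tilted law is still Markov. He then obtains an effective noise coefficient from the fluctuations of the tilted one-step mass, integrated against an invariant measure.

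We work in a static environment, where the averaged walk is not Markov. Section 3 shows that the tilted averaged law is a renewal process for every $\theta\in U$. Section 4 defines an effective noise coefficient through the flux of this process across a finite window, and proves that it is positive. This replaces the correlation condition of [YZ].

Sections 5 and 6 turn positivity into a strict inequality. They use Lacoin's fractional moment method with a quadratic change of measure [L], as do [YZ] and [Zy]. The skeleton argument of Section 3 is in the spirit of Ornstein–Zernike theory for random potentials; see [IV].

## 2. Bridges and two propositions

Fix $\theta\in\mathbb R^d$, $\lambda\in\mathbb R$ and $\ell\in\mathbb Z^d\setminus\{0\}$. The *level* of $x$ is $h(x)=\ell\cdot x$. Put $r=|\ell|_\infty$, and choose $e_*\in\mathcal E$ with $h(e_*)=r$. Let
$$v(x,e)=\omega(x,e)e^{\theta\cdot e-\lambda}.$$
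A path $\gamma=(x_0,\dots,x_n)$ has length $|\gamma|=n$, radius $\operatorname{rad}\gamma=\max_k|x_k-x_0|$, and weight $v(\gamma)=\prod_{k<n}v(x_k,x_{k+1}-x_k)$. The weight depends on $\omega$ only at the *departure sites* $x_0,\dots,x_{n-1}$.

The path is a *bridge* if $n\ge1$ and $h(x_0)\le h(x_k)<h(x_n)$ for all $k<n$. A time $0<k<n$ is a *cut time* if $h(x_i)<h(x_k)\le h(x_j)$ whenever $i<k\le j$. A bridge without cut times is *irreducible*.

Every bridge is uniquely a concatenation of irreducible bridges, which we call its *pieces*. Different pieces have disjoint departure sites, so $\mathbb Ev$ factorizes over them. Put
$$f=\sum_{\gamma\text{ irreducible, from }0}\mathbb Ev(\gamma).$$

If $f\le1$, the numbers $\hat P(\gamma)=\mathbb Ev(\gamma)$ define a possibly terminating i.i.d. sequence of pieces $\gamma_1,\gamma_2,\dots$. Let $S_i$ be the total displacement of the first $i$ pieces. For a bridge $\beta$, let $\Omega_\beta$ be the event that the sequence begins with the pieces of $\beta$. Then $\hat P(\Omega_\beta)=\mathbb Ev(\beta)$. Two such events are disjoint unless one bridge is an initial part of the other.

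Consider two conditions on $(\theta,\lambda,\ell)$.

**(R)** $f=1$, and $\operatorname{rad}\gamma_1$ has an exponential moment under $\hat P$.

**(N)** There are $p\in\mathcal S$ with $M_p(\theta)>e^\lambda$ and a linear form $\chi$ that is positive on both $\hat ES_1$ and $\nabla M_p(\theta)$.

**Proposition A.** *Let $d\ge2$. Suppose that $\lambda=\Lambda_a(\theta)$ and that $\Phi(\theta-a\ell)<\lambda$ for some $a>0$. Then $f=1$ and $|\gamma_1|$ has an exponential moment. In particular, (R) holds.*

**Proposition B.** *Let $d\in\{2,3\}$ and assume (R) and (N). There is $c>0$ such that*
$$I_q(\xi)\ge\theta\cdot\xi-\lambda+c\,h(\xi)\qquad\text{whenever }h(\xi)>0 .$$

The constants $c,C$ may change from line to line. They do not depend on the scale $K$ used below unless this is indicated.

## 3. Renewal structure: proof of Proposition A

Put $m=\lambda-\Phi(\theta-a\ell)>0$. Then $\sum_ev(x,e)e^{-ah(e)}\le e^{-m}$ at every site. Iterating, for every $\omega$ and every starting point,
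$$\text{the paths of length $n$ with level increment at most $t$ have total weight at most }e^{at-mn}.\tag{1}$$
Let $Z_n$ be the total weight of the paths of length $n$ from $0$. Since $\lambda=\Lambda_a(\theta)$,
$$\mathbb EZ_n=e^{o(n)}.\tag{2}$$

**Step 1: $f\le1$.** For $0<s<1$, let $f(s)=\sum_\gamma\mathbb Ev(\gamma)s^{|\gamma|}$, summed over irreducible bridges from $0$. Then $\sum_{k\ge1}f(s)^k\le\sum_ns^n\mathbb EZ_n<\infty$, so $f(s)<1$. Let $s\uparrow1$.

**Step 2: a skeleton inequality.** Take an integer $K\ge8r$. Slab $j$ is $\{jK\le h<(j+1)K\}$, and its entry layer is $\mathcal L_j=\{jK\le h<jK+r\}$.

For $y\in\mathcal L_j$ and $z\in\mathcal L_{j+1}$, let $w_j(y,z)$ be the total weight of the bridges from $y$ to $z$ whose departure sites lie in slab $j$. The families $w_j$ are independent. Put
$$b_K=\sup_{j,y}\sum_z\mathbb Ew_j(y,z).$$
The events $\Omega_\beta$ involved in each sum are disjoint, so $b_K\le1$.

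Let $\mathcal P_N$ be the set of paths from $0$ whose maximal level lies in $[NK,(N+1)K)$. For such a path and $j\le N$, let $\tau_j$ be the first time that $h\ge jK$. The part between $\tau_j$ and $\tau_{j+1}$ is *segment $j$*, and the part after $\tau_N$ is the *tail*.

Consider the longest final portion of segment $j$ that stays at levels $\ge jK$. It starts in $\mathcal L_j$. Let $\sigma_j$ be the first time at which it attains its minimal level. This splits segment $j$ into two parts:

* a *connector*, of length $u_j=\sigma_j-\tau_j$, with both ends in $\mathcal L_j$;
* a bridge counted by $w_j$.

Let $u_N$ be the length of the tail. By (1), the connectors from $z$ to $y$, with the extra factor $e^{mu_j/2}$, have total weight at most
$$k(y-z):=\sum_{n\ge|y-z|_1}e^{ar-mn/2}.$$
The tails, with the extra factor $e^{mu_N/2}$, have total weight at most a constant $C_K$. These bounds are deterministic, and $C_1=\sum_xk(x)$ is finite and independent of $K$. Summing over the endpoints and using the independence of the $w_j$ gives
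$$\sum_{\gamma\in\mathcal P_N}\mathbb Ev(\gamma)\exp\Big(\frac m2\sum_{j=0}^Nu_j\Big)\le C_K(C_1b_K)^N.\tag{3}$$

**Step 3: $f=1$.** Suppose that $f<1$. Then the bridges from $0$ have finite total mean weight, so $b_K\to0$. Choose $K$ with $C_1b_K\le1/2$.

By (1), the paths of length $n$ with maximal level at most $mn/(2a)$ have total weight at most $e^{-mn/2}$. By (3), the other paths of length $n$ also have exponentially small total mean weight. This contradicts (2).

**Step 4: exponential tails.** Put $\delta=1/(8r)$ and $B=(2a+1)/m$. Fix $K\ge8r$ with $C_1\le e^{m\delta K/4}$. In this step constants may depend on $K$, and $N\ge8$.

Call $\gamma\in\mathcal P_N$ *tame* if $\sum_ju_j\le\delta NK$ and $|\gamma|\le BNK$. By (3) and (1), the paths that are not tame have total mean weight at most $Ce^{-cN}$. With (2), it follows that $\mathcal P_N$ has total mean weight at most $e^{o(N)}$.

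Call $j\in\{1,\dots,N-1\}$ *favourable* if

1. $|x_{\tau_{j+1}}-x_{\tau_j}|_1\le8BK$, and
2. the path stays at levels $\ge jK+r$ from time $\tau_{j+1}$ on.

For a tame path, at most $N/8$ indices violate the first condition. If $j$ violates the second, the violation occurs in some connector $i>j$, or in the tail, where we put $i=N$. Then
$$ru_i>(i-j)K-r\ge(i-j)K/2 .$$
Thus each $i$ accounts for at most $2ru_i/K$ indices $j$, and at most $N/4$ indices violate the second condition. A tame path therefore has at least $N/2$ favourable indices.

Call segment $j$ *direct* if it never goes below its initial level. If $j$ is favourable and segment $j$ is direct, then $\tau_j$ is a cut time.

Any $x\in\mathcal L_j$ and $z\in\mathcal L_{j+1}$ are joined by a direct segment of length at most $C(K+|z-x|_1)$, built as follows. Take steps $e_*$ until the level lies in $[jK+K/2,\ jK+K/2+r)$. Move to the line $z+\mathbb Ze_*$ using the other coordinate directions, following each step by $\pm e_*$ when needed to return to that range of levels. Finally take steps $e_*$ to $z$.

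Now fix $\omega$, normalize $v$ to a probability on $\mathcal P_N$, and condition on the points $x_{\tau_j}$, $j\le N$. The segments and the tail are then independent. By (1), the possible choices for a segment have total weight at most $C$. By ellipticity and the construction above, a segment whose endpoints satisfy condition 1 is direct with probability at least some $p_0>0$, independent of $\omega$ and $N$.

Reveal the tail, and then the segments in decreasing order. Whether $j$ is favourable is known before segment $j$ is revealed. So the probability of having at least $N/2$ favourable indices, none with a direct segment, is at most $(1-p_0)^{N/2}$.

The irreducible bridges in $\mathcal P_N$ therefore have total mean weight at most
$$Ce^{-cN}+(1-p_0)^{N/2}e^{o(N)}.$$
Hence $h(S_1)$ has exponential tails. By (1), $\hat P(|\gamma_1|=n,\ h(S_1)\le mn/(2a))\le e^{-mn/2}$, so $|\gamma_1|$ has exponential tails too. ∎

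## 4. The effective noise is positive

In Sections 4–6 we assume (R) and (N).

### 4.1 An environment with excess weight

**Lemma 5.** *There is a finite family $\mathcal F$ of bridges from $0$ to a common endpoint whose total weight exceeds $1$ in some environment in $\mathcal S^{\mathbb Z^d}$.*

*Proof.* Let $n$ be large. Call a path from $x$ to $y$ *regular* if $\chi$ stays in $[\chi(x)-n^{2/3},\ \chi(y)+n^{2/3}]$ along it.

By (R), Kolmogorov's inequality and $\chi(\hat ES_1)>0$, the concatenation of $\gamma_1,\dots,\gamma_n$ is regular and has radius at most $Cn$, with probability tending to one. So there is a finite family $\mathcal F_1$ of regular bridges from $0$ to a common point $z_1$, with $h(z_1)\ge n$ and total mean weight at least $cn^{-d}$. In some environment its total weight is at least $cn^{-d}$.

Put $s=M_p(\theta)e^{-\lambda}>1$ and $n_2=\lfloor n/(4r)\rfloor$. Apply the same argument to the random walk with step law $p(e)e^{\theta\cdot e}/M_p(\theta)$. This gives a family $\mathcal F_2$ of regular paths of length $n_2$, with common endpoints, whose total weight in the constant environment $p$ is at least $cn^{-d}s^{n_2}$.

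Choose $e_\circ\in\mathcal E$ with $\chi(e_\circ)>0$. A *spacer* consists of $\lceil3n^{2/3}/\chi(e_\circ)\rceil$ steps $e_\circ$. Let $\mathcal F$ consist of all concatenations
$$\mathcal F_1,\ \text{spacer},\ \mathcal F_2,\ \text{spacer},\ \mathcal F_1 .$$
The three middle parts have at most $n/(2r)$ steps in total, so the level varies by at most $n/2$ along them. Since $h(z_1)\ge n$, each concatenation is a bridge. Different choices give different paths, because the first part ends on first reaching level $h(z_1)$ and the middle parts have fixed lengths.

The three families occupy disjoint ranges of $\chi$, so we can choose the environment separately for each. By ellipticity, the spacers have weight at least $e^{-Cn^{2/3}}$. The total weight is then at least $cn^{-3d}s^{n_2}e^{-Cn^{2/3}}$, which exceeds $1$ for large $n$. ∎

### 4.2 The size-biased environment

Let $\Gamma$ be the infinite concatenation of $\gamma_1,\gamma_2,\dots$, started at $x$. Its *renewal points* are the points $x+S_i$. Let $n(y,e)$ be the number of its steps from $y$ to $y+e$, and put
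$$\rho_y(\Gamma,\omega)=\frac{\prod_e\omega(y,e)^{n(y,e)}}{\mathbb E\prod_e\omega(y,e)^{n(y,e)}} .$$
Let $Q_x$ be the following joint law of $(\Gamma,\omega)$. The pieces have law $\hat P$. Given $\Gamma$, the vectors $\omega(y,\cdot)$ are independent, with densities $\rho_y$ relative to their law under $\mathbb P$.

If $\beta$ is a bridge from $x$ to $z$, and $G\ge0$ depends only on the environment at levels below $h(z)$, then
$$\mathbb E[v(\beta)G]=Q_x[G;\Omega_\beta].\tag{4}$$

Take a finite *window* $W\subset\{0\le h<L\}$ with $0\in W$. Let $\varphi$ be a function of the environment in $W$, with $|\varphi|\le1$ and $\mathbb E\varphi=0$. Let $\varphi_y$ be its translate to $y+W$, and put $\bar\varphi_y=Q_x[\varphi_y\mid\Gamma]$. Then $\bar\varphi_y=0$ unless $\Gamma$ meets $y+W$. Define
$$\mathcal Y_i=\{y:\ h(x+S_{i-1})\le h(y)<h(x+S_i),\ \ \Gamma\text{ meets }y+W\},$$
$$\nu_i=|\mathcal Y_i|,\qquad\alpha_i=\sum_{y\in\mathcal Y_i}\bar\varphi_y .$$

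Each piece raises the level by at least one. Hence $(\nu_i,\alpha_i)$ is a fixed function of $\gamma_i,\dots,\gamma_{i+L-1}$, and
$$|\alpha_i|\le\nu_i\le|W|\sum_{k=i}^{i+L-1}(2\operatorname{rad}\gamma_k+1)^d .\tag{5}$$
So $(\nu_i,\alpha_i)_{i\ge1}$ is stationary, has finite range of dependence, and has all moments. The *effective noise coefficient* is $\mu=\hat E\alpha_1$.

**Lemma 6.** *One can choose $W$ and $\varphi$ so that $\mu>0$.*

*Proof.* Take $x=0$, and define the flux through the window by
$$J(\omega)=\hat E\sum_{y\in\mathcal Y_1}\ \prod_{w\in W}\rho_w(\Gamma-y,\omega).$$
It depends only on the environment in $W$. By Fubini's theorem and (5),
$$\mu=\mathbb E[\varphi J],\qquad\mathbb EJ=\hat E\nu_1\le C|W|L,$$
where $C$ does not depend on $W$ or $L$.

Let $\mathcal F$ be the family from Lemma 5, with endpoint $z$ and weight $\sigma>1$. Let $\mathcal F^k$ be the family of its $k$-fold concatenations. Take $L=kh(z)$, and let $W$ be the set of all departure sites of members of $\mathcal F^k$. Then $\mathbb EJ\le Ck^2$.

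For $\beta\in\mathcal F^k$, on $\Omega_\beta$ we have $\prod_{w\in W}\rho_w(\Gamma,\omega)=v(\beta)/\mathbb Ev(\beta)$. These events are disjoint. Keeping only the term $y=0$ in $J$ gives
$$J(\omega)\ge\sum_{\beta\in\mathcal F^k}v(\beta).$$
The right side is continuous in $\omega$. It equals $\sigma^k$ at some point of $\mathcal S^W$, because the $k$ copies of $\mathcal F$ use disjoint levels. For large $k$ we conclude that $\mathbb P(J>\mathbb EJ)>0$.

Take $\varphi=\mathbf 1\{J>\mathbb EJ\}-\mathbb P(J>\mathbb EJ)$. Then $\mu=\mathbb E(J-\mathbb EJ)^+>0$. ∎

From now on, $W$, $L$ and $\varphi$ are fixed as in Lemma 6.

## 5. Detecting the path from the environment

Assume $d\in\{2,3\}$. Put $\eta=\hat Eh(S_1)\ge1$. Let $\pi$ be the projection onto $\ker h$ along $\hat ES_1$, so that $\pi(S_i)$ is a centred random walk. Partition $\ker h$ into a grid of cubes $\square_q$, $q\in\mathbb Z^{d-1}$, of side $\sqrt K$. The *cell* of $x$ is the index $q$ with $\pi(x)\in\square_q$.

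**Lemma 7.** *There are numbers $\varepsilon_K>0$ with $\varepsilon_K\to0$, and events $A_{j,q}$ depending only on the environment in slab $j$, such that*
$$\mathbb P(A_{j,q})\le\varepsilon_K,\qquad Q_x(A_{j,q}^c)\le\varepsilon_K$$
*for every $x$ with cell $q$ and $jK\le h(x)\le jK+\sqrt K$.*

*Proof.* All estimates below are uniform in $j$, $q$ and $x$, and $K$ is large. Put $g=(\log K)^{1/8}$ and
$$\mathcal T=\{y:\ jK+\sqrt K\le h(y)\le(j+1)K-L,\ \ \operatorname{dist}(\pi(y),\square_q)\le g\sqrt K\}.$$
Writing $t=h(z)-h(y)$, define
$$V(y,z)=\frac1t\,\mathbf 1\{y,z\in\mathcal T,\ t\ge K^{2/3},\ |\pi(z-y)|\le g\sqrt t\},$$
$$\Xi=\sum_{y,z}V(y,z)\varphi_y\varphi_z,\qquad\bar\Xi=\sum_{y,z}V(y,z)\bar\varphi_y\bar\varphi_z .$$
We show that $\Xi/(K\log K)$ tends in probability to $0$ under $\mathbb P$, and to $\mu^2/(3\eta^2)$ under $Q_x$. The lemma then follows with
$$A_{j,q}=\{\Xi\ge\mu^2K\log K/(6\eta^2)\}.$$

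**Step 1: fluctuations.** Since $d\le3$, each level contains at most $CR^2$ sites whose projections lie in a given ball of radius $R\ge1$. Thus $|\mathcal T|\le Cg^2K^2$. Also, if one argument of $V$ is fixed and the other runs over one level, the sum is at most $Cg^2$. Summing over levels gives
$$\sum_{y,z}V(y,z)^2\le Cg^4K^2\log K,\qquad\sum_yV(y,z)V(y,z')\le Cg^2\log K.\tag{6}$$
The second bound also holds for the transpose of $V$.

Under any product measure, let $\psi_y$ be centred variables, bounded by $2$, with $\psi_y$ depending only on the sites in $y+W$. Then
$$\Big\|\sum_yc_y\psi_y\Big\|_2^2\le C\sum_yc_y^2,\qquad\Big\|\sum_{y,z}V(y,z)\psi_y\psi_z\Big\|_2^2\le C\sum_{y,z}V(y,z)^2.\tag{7}$$
The first bound follows from finite-range dependence. For the second, the windows at $y$ and $z$ are disjoint whenever $V(y,z)\ne0$. So a term $\psi_y\psi_z\psi_{y'}\psi_{z'}$ has mean zero unless each window of either pair meets a window of the other pair. Each pair has boundedly many such partners, and we apply $2VV'\le V^2+V'^2$.

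Under $\mathbb P$, (6) and (7) give $\mathbb E\,\Xi^2\le CK^2(\log K)^{3/2}$. This proves the claim under $\mathbb P$.

Under $Q_x$, condition on $\Gamma$ and write $\varphi_y=\bar\varphi_y+\psi_y$. Every $y\in\mathcal T$ with $\bar\varphi_y\ne0$ lies in some $\mathcal Y_i$ with $i\le K$. Applying (6) and (7) to the quadratic term and the two linear terms gives
$$Q_x[(\Xi-\bar\Xi)^2\mid\Gamma]\le Cg^4K^2\log K+Cg^2\log K\Big(\sum_{i\le K}\nu_i\Big)^2 .$$
The right side has mean $O(K^2(\log K)^{3/2})$. It remains to study $\bar\Xi$.

**Step 2: reduction to the stationary sequence.** Let $\mathcal G$ be the event that
$$\max_{i\le K+L}\operatorname{rad}\gamma_i\le K^{1/4}\qquad\text{and}\qquad\max_{i\le K}|S_i-i\hat ES_1|\le\sqrt{gK}.$$
By (R) and Kolmogorov's inequality, $\hat P(\mathcal G)\to1$. On $\mathcal G$, every $y\in\mathcal Y_i$ with $i\le K$ satisfies
$$|y-x-S_i|\le CK^{1/4},\qquad h(y)=jK+\eta i+O(\sqrt{gK}),\qquad\operatorname{dist}(\pi(y),\square_q)\le C\sqrt{gK}.$$

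Put $n=\lfloor K/\eta\rfloor$ and $s=\lceil K^{2/3}\rceil$. Define
$$\Pi_1=\{(i,i'):\ i\ge s,\ i'\le n-s,\ i'-i\ge2s\},$$
$$\Pi_2=\{(i,i'):\ i\ge1,\ i'\le n+s,\ i'-i\ge s/(2\eta)\}.$$
Let $F_{ii'}$ be the event $|\pi(S_{i'}-S_i)|>\frac g2\sqrt{i'-i}$. On $\mathcal G$, for $y\in\mathcal Y_i$ and $z\in\mathcal Y_{i'}$, the estimates above imply the following.

* $V(y,z)=0$ unless $(i,i')\in\Pi_2$, and in that case $V(y,z)\le C/(i'-i)$.
* If $(i,i')\in\Pi_1$ and $F_{ii'}$ fails, then $V(y,z)=(1+o(1))/(\eta(i'-i))$.

Put
$$\Xi_0=\sum_{\Pi_1}\frac{\alpha_i\alpha_{i'}}{\eta(i'-i)} .$$
Then, on $\mathcal G$,
$$|\bar\Xi-\Xi_0|\le C\sum_{\Pi_2}\frac{\nu_i\nu_{i'}}{i'-i}\Big(o(1)+\mathbf 1\{(i,i')\notin\Pi_1\}+\mathbf 1_{F_{ii'}}\Big).$$

The sum of $1/(i'-i)$ over either $\Pi_1$ or $\Pi_2$ equals
$$n\log(n/s)+O(n)=\frac{K\log K}{3\eta}+O(K).$$
So its sum over $\Pi_2\setminus\Pi_1$ is $O(K)$. By Chebyshev's inequality $\hat P(F_{ii'})\le C/g^2$, and hence $\hat E[\nu_i\nu_{i'};F_{ii'}]\le C/g$ by Cauchy–Schwarz. Therefore
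$$\hat E[\,|\bar\Xi-\Xi_0|;\mathcal G\,]=o(K\log K).$$

**Step 3: the main term.** For $(i,i')\in\Pi_1$, the variables $\alpha_i$ and $\alpha_{i'}$ are independent. Thus $\hat E\,\Xi_0\sim\mu^2K\log K/(3\eta^2)$.

Two terms of $\Xi_0$ are independent unless an index of one lies within $L$ of an index of the other. For a fixed term, the coefficients of the terms that can depend on it sum to $O(\log K)$. So $\operatorname{Var}\Xi_0=O(K\log^2K)$, which proves the claim under $Q_x$. ∎

## 6. Fractional moments: proof of Proposition B

Let $Y_H$ be the total weight of the bridges from $0$ that end at level $H$.

**Lemma 8.** *There are $c,C>0$ such that $\mathbb EY_H^{1/2}\le Ce^{-cH}$ for all $H\ge1$.*

*Proof.* Put $G_{j,q}=\varepsilon_K\mathbf 1_{A_{j,q}}+\mathbf 1_{A_{j,q}^c}$. By Lemma 7, $\mathbb EG_{j,q}^{-1}\le2$, and $Q_xG_{j,q}\le2\varepsilon_K$ for the starting points $x$ allowed there.

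Let $N=\lfloor H/K\rfloor$. Let $R_j$ be the first renewal point at a level $\ge jK$, and let $o_j=h(R_j)-jK$ be the overshoot. A bridge to level $H$ determines $R_0,\dots,R_N$. For $\mathbf q=(q_0,\dots,q_N)$, let $Y(\mathbf q)$ be the part of $Y_H$ in which $R_j$ has cell $q_j$ for every $j$.

By Cauchy–Schwarz and the independence of the slabs,
$$\mathbb EY_H^{1/2}\le\sum_{\mathbf q}\mathbb EY(\mathbf q)^{1/2}\le2^{N/2}\sum_{\mathbf q}\mathbb E\Big[Y(\mathbf q)\prod_{j<N}G_{j,q_j}\Big]^{1/2}.\tag{8}$$

If $o_j\le\sqrt K$, let $\hat G_j$ be the conditional expectation of $G_{j,q}$ given $\Gamma$, where $q$ is the cell of $R_j$. Otherwise put $\hat G_j=1$. The event $A_{j,q}$ uses only the levels in $[jK+\sqrt K,(j+1)K)$. So $\hat G_j$ is a function of the part of $\Gamma$ between $R_j$ and $R_{j+1}$.

Fix a small $b>0$, and put $\Delta_j=\hat G_je^{b(o_{j+1}-o_j)}$. Since $o_0=0$ and $o_N\ge0$, we have $\prod_{j<N}\hat G_j\le\prod_{j<N}\Delta_j$. Now use (4), the conditional independence of the slabs given $\Gamma$, and the renewal property at the points $R_j$. This gives
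$$\mathbb E\Big[Y(\mathbf q)\prod_{j<N}G_{j,q_j}\Big]\le\prod_{j<N}T(q_{j+1}-q_j),\tag{9}$$
where
$$T(q)=\sup_{j,x}\hat E\big[\Delta_j;\ \operatorname{cell}(R_{j+1})-\operatorname{cell}(x)=q\ \big|\ R_j=x\big].$$

We claim that
$$\varepsilon'_K:=\sup_{j,x}\hat E[\Delta_j^2\mid R_j=x]\to0.$$
Each level contains at most one renewal point. So, when $o_j<K$,
$$\hat P(o_{j+1}\ge t\mid R_j=x)\le\sum_{u\ge1}\hat P(h(S_1)\ge t+u)\le Ce^{-ct}.$$
For $b$ small, $e^{4bo_{j+1}}$ then has bounded conditional mean. There are three cases.

* If $o_j\le\sqrt K$, Cauchy–Schwarz and $\hat G_j\le1$ bound the conditional mean of $\Delta_j^2$ by $C\varepsilon_K^{1/2}$.
* If $\sqrt K<o_j<K$, it is at most $Ce^{-2b\sqrt K}$.
* If $o_j\ge K$, then $R_{j+1}=R_j$ and $\Delta_j=e^{-bK}$.

This proves the claim.

At most $K$ pieces separate $R_j$ from $R_{j+1}$. By the Doob and Rosenthal inequalities, $\hat E\max_{i\le K}|\pi(S_i)|^{12}\le CK^6$. So the cell changes by $q$ with conditional probability at most $C(1+|q|)^{-12}$. By Cauchy–Schwarz, and since $d-1\le2$,
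$$\sum_qT(q)^{1/2}\le C(\varepsilon_K')^{1/4}\sum_{q\in\mathbb Z^{d-1}}(1+|q|)^{-3}\longrightarrow0 .$$
Fix $K$ so large that this sum is at most $2^{-3/2}$. Then (8) and (9) give $\mathbb EY_H^{1/2}\le2^{-N}$. ∎

*Proof of Proposition B.* By Lemma 8 and Jensen's inequality,
$$\mathbb E\log Y_H\le C-cH.\tag{10}$$
Fix $\xi$ with $|\xi|_1\le1$ and $h(\xi)>0$, and fix $\varepsilon\in(0,1)$. For large $n$, let $z$ be a lattice point nearest to $n\xi$. Choose an integer $n'\in[n+2\varepsilon n,\ n+3\varepsilon n]$ with the parity of $|z|_1$. Let $\zeta_n$ be the total weight of the paths of length $n'$ from $0$ to $z$.

Every possible value of $X_n$ within $\ell^1$-distance $\varepsilon n$ of $n\xi$ can be joined to $z$ in exactly $n'-n$ steps. Hence
$$\zeta_n\ge P^\omega(|X_n-n\xi|_1<\varepsilon n)\,\kappa^{3\varepsilon n}e^{\theta\cdot z-\lambda n'}.$$
By ellipticity, $n^{-1}\log\zeta_n$ is bounded below by a constant. The quenched large deviation principle and Fatou's lemma give
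$$\liminf_n\tfrac1n\mathbb E\log\zeta_n\ge\theta\cdot\xi-\lambda-I_q(\xi)-C\varepsilon.\tag{11}$$

Now concatenate $n'+1$ steps $e_*$, then $k$ paths of length $n'$ and displacement $z$, and then $n'+1$ more steps $e_*$. Every such path is a bridge to level $H=kh(z)+2r(n'+1)$. By stationarity,
$$\mathbb E\log Y_H\ge k\,\mathbb E\log\zeta_n-Cn' .$$
Letting $k\to\infty$ in (10) gives $\mathbb E\log\zeta_n\le-c\,h(z)$. Combine this with (11) and let $\varepsilon\to0$. ∎

## 7. Proofs of the main results

### 7.1 The first part of Theorem 2

Let $\theta\in U$ and $\lambda=\Lambda_a(\theta)$. The set $\{u:\Phi(\theta-u)<\lambda\}$ is open and nonempty. It therefore contains a vector $a\ell$ with $a>0$ and $\ell\in\mathbb Z^d\setminus\{0\}$. By continuity, Proposition A applies with the same $a$ and $\ell$ at all nearby $\theta$. So, near $\theta$, the function $\Lambda_a$ solves
$$\sum_{\gamma\text{ irreducible}}P(\gamma)\,e^{\theta\cdot x_{|\gamma|}-\Lambda_a(\theta)|\gamma|}=1,$$
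where $P(\gamma)$ is the averaged probability that the walk begins with $\gamma$.

The exponential moment of $|\gamma_1|$ makes this series analytic in $(\theta,\lambda)$. By the implicit function theorem, $\Lambda_a$ is analytic, and
$$\xi:=\nabla\Lambda_a(\theta)=\frac{\hat ES_1}{\hat E|\gamma_1|},\qquad\nabla^2\Lambda_a(\theta)=\frac{\hat E(S_1-\xi|\gamma_1|)^{\otimes2}}{\hat E|\gamma_1|}.\tag{12}$$

Suppose $u$ is in the kernel of the Hessian. Then $u\cdot x_n=n\,u\cdot\xi$ for every bridge of length $n$ from $0$. The paths with steps $e_*,e_*,e,e_*,e_*$ are bridges for all $e\in\mathcal E$, which forces $u=0$.

Thus the Hessian is positive definite. By convexity, $\nabla\Lambda_a$ is injective on $U$, and so it is an analytic diffeomorphism onto an open subset of the unit $\ell^1$-ball. By Legendre duality, $I_a$ is analytic with positive definite Hessian on this image. Also $h(\xi)>0$ by (12), so $\xi\ne0$. Hence the image lies in $\mathcal A$.

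Conversely, let $\xi\in\mathcal A$ and $\theta\in\partial I_a(\xi)$. If $\Lambda_a(\theta)=\lambda_0$, the supporting affine function $\xi'\mapsto\theta\cdot\xi'-\lambda_0$ touches $I_a$ at both $0$ and $\xi$. Then $I_a$ is affine on $[0,\xi]$, a contradiction. So $\theta\in U$ and $\xi=\nabla\Lambda_a(\theta)$. ∎

We also record that, for $\theta\in U$ and $\xi=\nabla\Lambda_a(\theta)$,
$$\Lambda_q(\theta)=\Lambda_a(\theta)\quad\Longleftrightarrow\quad I_q(\xi)=I_a(\xi).\tag{13}$$
This holds because $I_q\ge I_a$, the maximum defining $\Lambda_q(\theta)$ is attained, and $\xi$ is the unique maximizer defining $\Lambda_a(\theta)$.

### 7.2 Theorem 1 and the second part of Theorem 2

If $\theta\in D$, then $E^\omega e^{\theta\cdot X_n}=M_p(\theta)^n$ is deterministic, so $\Lambda_q(\theta)=\Lambda_a(\theta)$. If $\Lambda_a(\theta)=\lambda_0$, equality follows from $\lambda_0\le\Lambda_q\le\Lambda_a$.

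Now let $\theta\in U\setminus D$, with $\lambda,a,\ell$ as in §7.1. Condition (R) holds by Proposition A. We verify (N).

Suppose that $M_p(\theta)\le e^\lambda$ for all $p\in\mathcal S$. Then $v$ is the transition kernel of a killed walk. Since $\theta\notin D$,
$$s:=e^{-\lambda}\,\mathbb EM_{\omega(0,\cdot)}(\theta)<1 .$$
To reach level $H$, the walk must step from at least $H/r$ distinct sites. Under the averaged law, it survives its first step from each new site with conditional probability $s$. Hence $\mathbb EY_H\le s^{H/r}$. This contradicts $\sum_H\mathbb EY_H=\sum_{k\ge1}f^k=\infty$.

So some $p\in\mathcal S$ has $M_p(\theta)>e^\lambda>M_p(\theta-a\ell)$. Convexity of $M_p$ gives $\ell\cdot\nabla M_p(\theta)>0$. Thus (N) holds with $\chi=h$.

Proposition B at $\xi=\nabla\Lambda_a(\theta)$ gives $I_q(\xi)>\theta\cdot\xi-\lambda=I_a(\xi)$. With (13), this proves both statements. ∎

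### 7.3 Corollary 3

Part 1 follows from Theorem 2, since $D$ is closed and null. In part 3, $\theta\in D$ forces $e^{\theta\cdot e}$ to be independent of $e$. So $D=\{0\}$, and the claim again follows from Theorem 2.

For part 2, we first show that $0\in\overline U$. This is clear if $\lambda_0<0$, so assume $\lambda_0=0$ and fix $\varepsilon>0$. Following Zerner [Ze], let $t(x,y)$ be minus the logarithm of the quenched probability of ever hitting $y$ from $x$. This function is subadditive, and $0\le t(x,y)\le|x-y|_1\log(1/\kappa)$. By Kingman's theorem, $t(0,kz)/k$ converges almost surely and in $L^1$ to a constant $\bar t(z)$.

Suppose that $\bar t(z)\ge\varepsilon|z|$ for all $z\in\mathbb Z^d$. Approximating all directions by finitely many rational ones, we get $t(0,x)\ge\varepsilon|x|/2$ for all large $x$. The quenched probability of hitting $\{|x|_1=R\}$ then tends to $0$ as $R\to\infty$. But by ellipticity this probability equals $1$.

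Hence some $z\ne0$ has $\mathbb Et(0,z)<\varepsilon|z|$. Let $T_z$ be the hitting time of $z$. By dominated convergence, there is $\delta>0$ with $\mathbb E\log E^\omega e^{-\delta T_z}>-\varepsilon|z|$. The strong Markov property and Jensen's inequality give $Ee^{-\delta T_{kz}}\ge e^{-\varepsilon k|z|}$. For $\theta=2\varepsilon z/|z|$ it follows that
$$\sum_ne^{-\delta n}Ee^{\theta\cdot X_n}\ge e^{\varepsilon k|z|}\qquad\text{for every }k.$$
So $\Lambda_a(\theta)\ge\delta$ and $\theta\in U$. Since $\varepsilon$ was arbitrary, $0\in\overline U$.

Since $U$ is open and $D$ is null, there are $\theta_n\in U\setminus D$ with $\theta_n\to0$. Put $\xi_n=\nabla\Lambda_a(\theta_n)$. Then $I_a(\xi_n)=\theta_n\cdot\xi_n-\Lambda_a(\theta_n)\to0$, so $\xi_n$ approaches the zero set. By Theorem 2 and continuity, $I_a<I_q$ near each $\xi_n$. ∎

### 7.4 Theorem 4

If the walk is non-nestling, then $\lambda_0<0$. So $0\in U$ and $\xi_o=\nabla\Lambda_a(0)\in\mathcal A$. The first two assertions follow from Theorem 2 with $O=\mathcal A$.

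Assume now that the walk is nestling. For each $\theta\ne0$, some $p\in\mathcal S$ has $\sum_ep(e)\,\theta\cdot e\ge0$, and then $M_p(\theta)>1$ by the strict Jensen inequality. Thus
$$\lambda_0=0\qquad\text{and}\qquad\Phi(\theta)>0\ \text{ for }\theta\ne0.\tag{14}$$

We use the following consequences of (T), from [S, SZ]. The velocity $\xi_o$ is nonzero. For each $\ell$ with $\ell\cdot\xi_o>0$, the event $\{h(X_n)\ge0\text{ for all }n\}$ has positive probability. Conditionally on it, the path is an i.i.d. concatenation of irreducible bridges with law $P(\gamma)$. Their radius has an exponential moment, and their length has all moments.

Fix such an $\ell$ in $\mathbb Z^d$, and write $\hat E_0$ for expectation under this law. Put $F(\theta)=\hat E_0e^{\theta\cdot S_1}$. Near $0$, the function $F$ is analytic, and $\nabla F(0)=\xi_o\,\hat E_0|\gamma_1|$. Its Hessian is positive definite, by the five-step bridges of §7.1.

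By the implicit function theorem, for each $\xi$ in a neighbourhood $O$ of $\xi_o$ there are a small $\theta$ and a number $t>0$ with
$$F(\theta)=1,\qquad\nabla F(\theta)=t\xi .$$
Ellipticity gives $|\xi_o|_1<1$, so we may assume that $|\xi|_1<1$ and $h(\xi)>0$ on $O$. The triple $(\theta,0,\ell)$ satisfies (R), and $\hat E|\gamma_1|<\infty$ by Cauchy–Schwarz. The vector $\xi'=\hat ES_1/\hat E|\gamma_1|$ is a positive multiple of $\xi$.

We claim that $I_a(\xi')\le\theta\cdot\xi'$. Fix $\varepsilon>0$. By the law of large numbers, for large $k$ there is $n\in[k,Ck]$ such that, with $\hat P$-probability at least $c/k$, the first $k$ pieces have total length $n$ and $|S_k-n\xi'|\le\varepsilon n$. Undoing the tilt gives
$$P(|X_n-n\xi'|\le\varepsilon n)\ge\frac ck\,e^{-n(\theta\cdot\xi'+\varepsilon|\theta|)}.$$
The averaged large deviation upper bound proves the claim.

Now suppose that $\xi\in O\setminus\mathcal A$. Then $I_a$ is linear on $[0,\xi]$. Comparing small multiples of $\xi$ and $\xi'$, and using convexity, we get $I_a(\xi)\le\theta\cdot\xi$. There are two cases.

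* If $\theta=0$, then $I_a(\xi)=0$ and $\xi\in\mathbb R\xi_o$.
* If $\theta\ne0$, use (14) to choose $p$ with $M_p(\theta)>1$. Convexity gives $\theta\cdot\nabla M_p(\theta)>0$, and strict convexity gives $\theta\cdot\nabla F(\theta)>0$. So (N) holds with $\chi(x)=\theta\cdot x$. Proposition B yields $I_q(\xi)>\theta\cdot\xi\ge I_a(\xi)$.

With Theorem 2 and the equality of the zero sets, this proves the stated equivalence. The equality set in $O$ lies in the null set $\mathbb R\xi_o\cup\nabla\Lambda_a(D\cap U)$.

Finally, in either the nestling or the non-nestling case, assume that the drift is not confined to an affine hyperplane. Then $0$ is isolated in $D$. Indeed, if $0\ne\theta_n\in D$ and $\theta_n\to0$, any limit point $u$ of $\theta_n/|\theta_n|$ makes $\sum_ep(e)\,u\cdot e$ constant on $\mathcal S$.

Suppose that $0\ne\theta_n\in D\cap U$ and $\nabla\Lambda_a(\theta_n)\to\xi_o$. Since $|\xi_o|_1<1$, the $\theta_n$ are bounded. So they have a nonzero limit point $\theta\in D\cap\partial I_a(\xi_o)$. In the nestling case, $\Lambda_a(\theta)=\Phi(\theta)>0$ by (14), so $\theta\in U$ and $\xi_o\in\mathcal A$. In the non-nestling case we already know that $\xi_o\in\mathcal A$. Thus $I_a$ is differentiable at its minimum $\xi_o$, which forces $\theta=0$, a contradiction. Shrinking $O$ completes the proof. ∎
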